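\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{bbm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CQ}{\mathbb{Q}}
\newcommand{\CZ}{\mathbb{Z}}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\T}{\mathbf{T}}

\begin{document}
\title{Continuity of Transition Semigroups up to Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe how solutions of the Chapman--Kolmogorov equation depend on time when no regularity in time, not even measurability, is assumed. Every irreducible strong Feller semigroup on a Polish space turns out to be the product of a strong Feller semigroup which is jointly continuous for $t>0$ and a commuting, possibly discontinuous, one-parameter group of symmetries. Without irreducibility, a deterministic family of symmetries still makes all orbits c\`adl\`ag, but we show that this family cannot always be chosen to be a group. We also prove such a centering theorem for non-degenerate, locally $\beta_0$-equicontinuous semigroups, in particular on all compact metric spaces.
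\end{abstract}

\maketitle

\section*{Introduction}

The transition probabilities $p_t(x,A)$ of a time-homogeneous Markov process are tied together by the Chapman--Kolmogorov equation
\[ p_{t+s}(x,A)=\int_E p_s(y,A)\,p_t(x,dy)\,, \]
which says that the associated operators $\T=(T(t))_{t\geq 0}$ form a semigroup. To obtain a resolvent, a generator or regular paths, one has to know in addition how $p_t$ depends on $t$. It is an old question how much of this knowledge is already contained in the equation.

If the state space $E$ is finite, then every solution is continuous for $t>0$, as {\sc Doeblin} \cite{doeblin} proved in 1938. {\sc Gl\"uck} \cite{glueck} has recently obtained automatic continuity for locally bounded semigroups of positive matrices, together with a version for sequence spaces. For countable $E$, measurable solutions are continuous for $t>0$ by a theorem of {\sc Doob} \cite{doob42}, but non-measurable solutions exist, see \cite[Example 2.3]{gg}. On general state spaces, the results known to us start from some regularity in time and improve it. Strongly measurable semigroups on Banach spaces are strongly continuous for $t>0$ \cite[Chapter X]{hp}. Measurable strong Feller semigroups with injective resolvent are jointly continuous for $t>0$ \cite[Lemma 2.1]{bdgk}. {\sc Kunze} \cite[Theorem 4.4]{kunze} showed that, for Polish $E$, continuity in the strict topology $\beta_0$ implies local equicontinuity. On the other hand, {\sc Gerlach} and {\sc Gl\"uck} \cite{gg} found that much of the asymptotic theory of positive semigroups needs no regularity in time at all.

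An obvious source of discontinuity is symmetry. If $\chi:\CR\to\CR$ is additive and discontinuous, then Brownian motion with `drift' $\chi(t)$ has a non-measurable, irreducible strong Feller semigroup. For processes with independent increments, the centering theorem of {\sc L\'evy} \cite[Section VIII.6]{doob53} shows that subtracting a deterministic function restores regularity. A general Markov process lives on a space without a group structure, so there is apparently nothing to subtract.

In this paper we show that the semigroup itself supplies the missing group. Our main result, Theorem \ref{t.main}, states that every irreducible transition function with densities has the form
\[ p_t(x,\cdot)=U(t)\,q_t(x,\cdot)\,, \]
where $q$ is a transition function which is continuous in total variation for $t>0$ and $(U(t))_{t\in\CR}$ is a group of symmetries of $p$. This covers all irreducible strong Feller semigroups on Polish spaces. If $p$ is not irreducible, then there are still symmetries $U(t)$ such that $U(t)^{-1}p_t(x,\cdot)$ is c\`adl\`ag. Theorem \ref{t.feller} is a counterpart without densities and a converse to Kunze's theorem: local $\beta_0$-equicontinuity forces the orbits of a non-degenerate semigroup to be c\`adl\`ag after a deterministic change of coordinates. In both settings, a semigroup without symmetries is automatically continuous.

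In Section 2 we prove a centering theorem for semigroups of Lipschitz maps. The central object is the set $G$ of limit points of $T(t)$ as $t\to0$, which turns out to be a group. In Section 3 we give conditions on $G$ under which the centering can be done by a one-parameter group. Forming the limit points at time zero and lifting a one-parameter subgroup are ideas from the embedding theory of convolution semigroups, see \cite[Chapter III]{heyer}, where they are used under compactness assumptions. We have no compactness, and construct the limit points by successive approximation, as in the proof of the open mapping theorem. Section 4 contains the applications to transition semigroups. The main step there is to deduce local compactness of $G$ from irreducibility. Section 5 is devoted to examples. The last one shows that the factorization fails for some reducible strong Feller semigroups.

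\section{Preliminaries and Notation}

All vector spaces are real. A {\it semigroup} is a family of maps $\T=(T(t))_{t\ge0}$ with $T(0)=I$ and $T(t+s)=T(t)T(s)$. Nothing is assumed about the dependence on $t$.

\subsection{Transition functions}
Let $(E,\Sigma)$ be a countably generated measurable space and $\mathcal M(E)$ be the space of bounded signed measures with the total variation norm. A {\it transition function} is a family $p=(p_t)_{t>0}$ of sub-Markovian kernels which satisfies the Chapman--Kolmogorov equation. We write $p_t(x)$ for the measure $p_t(x,\cdot)$ and put
\[ T(t)f(x)=\int_E f(y)\,p_t(x,dy)\,,\qquad T(t)'\mu=\int_E p_t(x)\,d\mu(x)\,. \]

We say that $p$ {\it has densities} if there is a finite measure $m$ with $p_t(x)\ll m$ for all $t$ and $x$. We view the separable space $L^1(m)$ as a subspace of $\mathcal M(E)$. By the Pettis measurability theorem, $x\mapsto p_t(x)\in L^1(m)$ is strongly measurable, so $T(t)'\mu$ is a Bochner integral. Consequently, $T(t)'$ maps bounded, uniformly integrable subsets of $L^1(m)$ to relatively compact sets \cite[Section III.2]{du}.

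We call $p$ {\it irreducible} if the same sets are accessible from all points, i.e. if $p_t(x,A)=0$ for one $x$ and all $t>0$ implies $p_t(x,A)=0$ for all $x$ and all $t>0$.

Let $E$ be a Polish space. Then $p$ is {\it strong Feller} if $T(t)f$ is continuous for all $t>0$ and all bounded Borel functions $f$. Such a $p$ has densities with respect to $m=\sum_{j,k}2^{-j-k}p_{1/k}(x_j)$, where $(x_j)$ is dense in $E$. It is irreducible as soon as every nonempty open set is accessible from every point. As a product of two strong Feller kernels, $x\mapsto p_t(x)$ is norm continuous \cite[Section 1.5]{revuz}.

\subsection{The strict topology}
Let $E$ be a completely regular Hausdorff space. The strict topology $\beta_0$ on $C_b(E)$ agrees with the compact-open topology on bounded sets, and its dual space consists of the bounded Radon measures. Suppose that the measures $p_t(x)$ are Radon and that $\T$ leaves $C_b(E)$ invariant. By \cite[Proposition 4.2]{kunze}, $\T$ is locally $\beta_0$-equicontinuous if and only if $\{p_t(x): x\in K,\ t\le t_0\}$ is tight for all compact $K$ and all $t_0>0$. For compact $E$ this is no restriction.

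\subsection{Topological groups}\label{s.groups}
Let $A$ be an abelian Hausdorff group and $\pi:A\to\CR$ be a continuous, open homomorphism with locally compact kernel. Then $A$ is locally compact \cite[Theorem 5.25]{hr}. Since $\CR$ is projective among the locally compact abelian groups \cite{mosk}, there is a continuous homomorphism $\gamma:\CR\to A$ with $\pi\circ\gamma=\mathrm{id}$. We call $\gamma$ a {\it continuous section}.

\section{Semigroups and their Centering}

\begin{defn}
Let $(B,\varrho)$ be a separable metric space with $\varrho\le1$. A semigroup $\T$ of maps on $B$ is {\it admissible} if $\bigcup_{t>0}T(t)B$ is dense in $B$ and, for some $\omega\ge0$,
\[ \varrho(T(t)x,T(t)y)\le e^{\omega t}\varrho(x,y)\qquad\forall\, t\ge0,\ x,y\in B\,. \]
We denote by $G$ the set of all pointwise limits of sequences $T(r_n)$ with $r_n\to0$.
\end{defn}

Every exponentially bounded semigroup on a separable Banach space becomes admissible if we restrict it to the closure of the union of its ranges for $t>0$, renorm in the usual way and put $\varrho(x,y)=1\wedge\|x-y\|$.

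We fix a dense sequence $(x_j)_{j\geq 1}$ in $B$ and put, for maps $R,R'$ on $B$,
\[ d(R,R')=\sum_{j}2^{-j}\varrho(Rx_j,R'x_j)\,,\qquad |R|=d(R,I)\,. \]
On the maps with Lipschitz constant at most $M$, the metric $d$ describes pointwise convergence and composition is jointly continuous. This space of maps is complete if $B$ is. Moreover,
\begin{equation}\label{eq.lip}
 d(QR,QR')\le \mathrm{Lip}(Q)\,d(R,R')\,,
\end{equation}
with equality if $Q$ is an isometry. In particular, an admissible semigroup has continuous orbits if and only if $|T(t)|\to0$ as $t\downarrow0$.

\begin{lem}\label{l.baire}
Let $\T$ be admissible. For every $\eta>0$ there exists $\delta>0$ such that $\{t\in(0,\delta):|T(t)|<\eta\}$ is dense in $(0,\delta)$.
\end{lem}

\begin{proof}
Pick $J$ with $2^{-J}<\eta/2$ and put $\eps=e^{-\omega}\eta/6$. The sets $T(t)B$ increase as $t$ decreases. Hence there are $c\in(0,1)$ and $y_1,\dots,y_J\in B$ with $\varrho(x_j,T(c)y_j)\le\eps$. As $B^J$ is separable, $(0,c)$ is a countable union of sets $D$ such that
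\[ \varrho(T(a)y_j,T(b)y_j)\le\eps\qquad\forall\,a,b\in D,\ j\le J\,. \]
By Baire's theorem, one of these sets $D$ is dense in an open interval. Fix a point $a\in D$ in that interval. For $b\in D$ with $b>a$ we have
\[ \varrho\big(T(b-a)T(c)y_j,T(c)y_j\big)=\varrho\big(T(c-a)T(b)y_j,T(c-a)T(a)y_j\big)\le e^\omega\eps\,. \]
Thus $\varrho(T(b-a)x_j,x_j)\le3e^\omega\eps=\eta/2$ for $j\le J$, whence $|T(b-a)|<\eta$. The numbers $b-a$ are dense in some interval $(0,\delta)$.
\end{proof}

\begin{thm}\label{t.center}
Let $\T$ be an admissible semigroup on a complete space $B$.
\begin{enumerate}
\item $G$ is an abelian group of surjective isometries which commute with $\T$, and $d$ is a complete, invariant metric on $G$.
\item There is a map $U:[0,\infty)\to G$ with $U(0)=I$ such that
\[ V(s,t):=U(s)U(t)^{-1}T(t-s)\qquad(0\le s\le t) \]
has the following property. For every $\eta>0$ there is a locally finite partition of $[0,\infty)$ into intervals $[a,b)$ of length at most $1$ such that $|V(s,t)|\le\eta$ whenever $s\le t$ lie in the same interval.
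\item For all $s\geq 0$ and $x\in B$, the map $t\mapsto V(s,t)x$ is c\`adl\`ag. In particular, so is $t\mapsto U(t)^{-1}T(t)x$.
\item $\T$ has continuous orbits if and only if $G=\{I\}$.
\end{enumerate}
\end{thm}

\begin{proof}
All maps below are products of limits of the $T(t)$ for bounded $t$ and of inverses of such limits. Hence they commute.

{\it Step 1.} Clearly $G$ is a semigroup, and it is $d$-closed by a diagonal argument. For $x,y\in B$, the function $e^{-\omega t}\varrho(T(t)x,T(t)y)$ is decreasing. By Lemma \ref{l.baire}, it tends to $\varrho(x,y)$ along some sequence $t\downarrow0$, hence along every such sequence. So $G$ consists of isometries.

{\it Step 2.} We expand every $t$ into a series of times at which $\T$ is close to $I$. By Lemma \ref{l.baire}, there are numbers $1\ge\delta_n\downarrow0$ and finite sets $F_n\subset[0,\delta_n)$ containing $0$ such that $|T(r)|\le2^{-n}$ for $r\in F_n$ and such that $F_n$ cuts $[0,\delta_n)$ into intervals of length at most $\delta_{n+1}$. Given $t\ge0$, let $t_0$ be the largest integer multiple of $\delta_1$ not exceeding $t$ and put
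\[ t_n=t_{n-1}+\max\big(F_n\cap[0,t-t_{n-1}]\big)\qquad(n\ge1)\,. \]
By induction, $0\le t-t_n<\delta_{n+1}$, and the sets on which $t\mapsto t_n$ is constant form a locally finite partition $\mathcal P_n$ of $[0,\infty)$ into intervals $[a,b)$, with $t_n=a$ on $[a,b)$. Define
\[ U(t)=\lim_{k\to\infty}T(t-t_k)\,,\qquad W_n(t)=\lim_{k\to\infty}T(t_k-t_n)\,. \]
In both sequences, the terms with indices $k-1$ and $k$ differ by the factor $T(t_k-t_{k-1})$. By \eqref{eq.lip}, their distance is at most $e^\omega2^{-k}$. Thus the limits exist, $U(t)\in G$, $U(0)=I$ and
\begin{equation}\label{eq.uw}
 T(t-t_n)=U(t)W_n(t)\,,\qquad |W_n(t)|\le e^\omega2^{-n}\,.
\end{equation}
For $s>0$ and large $n$ it follows that $T(s)B\subset T(t-t_n)B\subset U(t)B$. So the isometry $U(t)$ has dense range. As $B$ is complete, $U(t)$ is surjective.

{\it Step 3.} Let $s\le t$ lie in the same interval of $\mathcal P_n$. Then $s_n=t_n$, and \eqref{eq.uw} yields $V(s,t)W_n(s)=W_n(t)$. Hence
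\[ |V(s,t)|\le d\big(V(s,t),V(s,t)W_n(s)\big)+|W_n(t)|\le(e^\omega+1)e^\omega2^{-n}\,. \]
This proves (2). For $s\le t\le t'$ we have $V(s,t')=V(s,t)V(t,t')$, so that $d(V(s,t),V(s,t'))\le e^{\omega t}|V(t,t')|$. Thus $V(s,\cdot)$ is a locally uniform limit of right continuous step functions, and (3) follows. We abbreviate $V(t)=V(0,t)$ and note that $V(t)\to I$ as $t\downarrow0$. If $G=\{I\}$, then $T(t)=V(t)$, which gives the nontrivial implication in (4).

{\it Step 4.} It remains to invert $g=\lim T(r_n)\in G$ within $G$. Since $d(T(r_n),U(r_n))=|V(r_n)|\to0$, we have $U(r_n)\to g$. From
\[ d\big(U(r_n)^{-1},U(r_k)^{-1}\big)=d\big(U(r_k),U(r_n)\big) \]
we see that $U(r_n)^{-1}$ converges, necessarily to an inverse $h$ of $g$. For $s>0$ we have $T(s-r_n)V(r_n)=U(r_n)^{-1}T(s)\to hT(s)$, and hence $T(s-r_n)\to hT(s)$ by \eqref{eq.lip}. Now let $s\downarrow0$ along a sequence with $T(s)\to I$. A diagonal argument shows that $h\in G$.
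\end{proof}

\section{Factorization}

The family $V(s,t)$ is an evolution family. If $U$ is a homomorphism, then $V(s,t)$ depends only on $t-s$ and we obtain a semigroup. The next theorem gives two situations in which this can be arranged.

\begin{thm}\label{t.split}
Let $\T$ be an admissible semigroup on a complete space $B$. Assume that $G$ is locally compact, or that the open subgroups of $G$ form a neighborhood base of $I$. Then there is a homomorphism $U:\CR\to G$ such that $S(t):=U(t)^{-1}T(t)$ is a semigroup with continuous orbits.
\end{thm}

\begin{proof}
Denote the map from Theorem \ref{t.center} by $U_0$ and extend it to $\CR$ by $U_0(-t)=U_0(t)^{-1}$. It suffices to find a homomorphism $U$ with
\begin{equation}\label{eq.close}
 d(U(t),U_0(t))\to0\qquad(t\to0)\,.
\end{equation}
Indeed, then $d(S(t),V(t))\le e^{\omega t}d(U(t),U_0(t))\to0$, whence $|S(t)|\to0$.

We claim that $c(s,t):=U_0(s)U_0(t)U_0(-s-t)\to I$ as $s,t\to0$. If $s,t\ge0$, then $c(s,t)V(s)V(t)=V(s+t)$, so that
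\[ |c(s,t)|\le|V(s)V(t)|+|V(s+t)|\to0\,. \]
The general case follows, because $c$ is symmetric in the three numbers $s$, $t$, $-s-t$, two of which have the same sign, and because $c(-s,-t)=c(s,t)^{-1}$.

In the abelian group $A=\CR\times G$ consider the sets
\[ N_\eta=\{(t,g):|t|<\eta,\ d(g,U_0(t))<\eta\}\,. \]
They are symmetric and intersect in the neutral element. By the claim, each $N_\eta$ contains a product $N_{\eta'}N_{\eta'}$. Hence they form a neighborhood base of a Hausdorff group topology on $A$. The projection $\pi:A\to\CR$ maps $N_\eta$ onto $(-\eta,\eta)$. It is therefore continuous and open, and its kernel is $G$ with its own topology.

If $G$ is locally compact, Section \ref{s.groups} provides a continuous section $t\mapsto(t,U(t))$. Its continuity at $0$ is \eqref{eq.close}.

In the second case, let $H_1\supset H_2\supset\dots$ be a neighborhood base of open subgroups. The map $A/H_k\to\CR$ has discrete kernel and thus a continuous section. This is a homomorphism $U_k:\CR\to G/H_k$ with $U_k(t)=U_0(t)H_k$ for all sufficiently small $|t|$. A homomorphism on $\CR$ is determined by its values near $0$. Hence the cosets $U_k(t)$ decrease in $k$, for every $t$. They are closed and their diameters tend to $0$, so they intersect in a single point $U(t)$. This defines a homomorphism which satisfies \eqref{eq.close}.
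\end{proof}

\begin{rem}\label{r.unique}
Conversely, continuity of $U(t)^{-1}T(t)$ implies \eqref{eq.close}. Thus $U$ is unique up to a continuous one-parameter subgroup of $G$. In the second case it is unique.
\end{rem}

\section{Applications to Transition Semigroups}

\subsection{Transition functions with densities}\label{s.dens}
Let $p$ have densities with respect to $m$. We put
\[ L=\overline{\textstyle\bigcup_{t>0}T(t)'\mathcal M(E)}\subset L^1(m) \]
and exclude the trivial case $L=\{0\}$. This separable Banach space contains all measures $p_t(x)$. Since $T(2t)'\mathcal M(E)\subset T(t)'L$, the contraction semigroup $\T'$ is admissible on $L$. In this subsection, $G$ refers to this semigroup.

\begin{lem}\label{l.lattice}
$L$ is a sublattice of $L^1(m)$.
\end{lem}

\begin{proof}
Let $\mu\in L$. By Lemma \ref{l.baire}, $T(t_n)'\mu\to\mu$ for some $t_n>0$. As $|T(t_n)'\mu|\le T(t_n)'|\mu|$, the distance between these two measures is at most $\|\mu\|-\|T(t_n)'\mu\|\to0$. Hence $|\mu|=\lim T(t_n)'|\mu|\in L$.
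\end{proof}

\begin{defn}
A {\it symmetry} of $p$ is an isometric lattice automorphism of $L$ which commutes with $\T'$.
\end{defn}

The elements of $G$ and their inverses are positive linear isometries, so $G$ consists of symmetries.

By separability, there is a probability measure $\lambda\in L$ with $\mu\ll\lambda$ for all $\mu\in L$. By the description of closed sublattices of $L^1$ in \cite[Section III.11]{schaefer}, $\Sigma_0:=\{A\in\Sigma:\one_A\lambda\in L\}$ is a $\sigma$-algebra and $L=\{f\lambda:f\in L^1(E,\Sigma_0,\lambda)\}$. Symmetries are thus deterministic objects: they come from automorphisms of $\Sigma_0$ modulo null sets.

Let $k_t:E\to L$ be the conditional expectation of $x\mapsto p_t(x)$ given $\Sigma_0$, with respect to $\lambda$. Its values are positive and have norm at most $1$, and
\begin{equation}\label{eq.rep}
 T(t)'\mu=\int_Ek_t\,d\mu\qquad\forall\,\mu\in L\,.
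\end{equation}
We denote by $R_t\subset L$ the support of the distribution of $k_t$ under $\lambda$.

\begin{lem}\label{l.range}
Let $g$ be a symmetry and $t>0$. For Borel sets $C\subset L$ put $\lambda_C=\one_{\{k_t\in C\}}\lambda$. If $g\lambda_C\wedge\lambda_{C'}\ne0$, then $\mathrm{dist}(gC,C')=0$. In particular, $gR_t\subset R_t$.
\end{lem}

\begin{proof}
Split $C$ and $C'$ into countably many Borel sets of diameter at most $\eps$. There are pieces $D\subset C$ and $D'\subset C'$ with $g\lambda_D\wedge\lambda_{D'}\neq0$. Let $\nu\in L$ be this measure, normalized to mass $1$. Then $\nu$ is carried by $\{k_t\in D'\}$ and $g^{-1}\nu$ is carried by $\{k_t\in D\}$. For $c\in D$ and $c'\in D'$, equation \eqref{eq.rep} gives
\[ \|T(t)'\nu-c'\|\le\eps\,,\qquad\|T(t)'g^{-1}\nu-c\|\le\eps\,. \]
Hence $\|gc-c'\|\le2\eps$. For the last assertion, take $C'=R_t$, so that $\lambda_{C'}=\lambda$, and let $C$ be an arbitrarily small ball around a point of $R_t$.
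\end{proof}

The following result is an analogue of the theorem of van Dantzig and van der Waerden on isometry groups. Irreducibility takes the place of connectedness. No local compactness of $E$ is needed.

\begin{prop}\label{p.lc}
If $p$ is irreducible and has densities, then $G$ is locally compact.
\end{prop}

\begin{proof}
By Lemma \ref{l.baire}, there is $t>0$ with $T(t)'\lambda\ne0$. Since the distribution of $k_t$ is a Radon measure, we find a compact set $C\subset L^+\setminus\{0\}$ with $\lambda_C\ne0$. We show that the closed neighborhood
\[ N=\{g\in G:\|g\lambda_C-\lambda_C\|\le\|\lambda_C\|\} \]
of $I$ is compact. Let $(g_n)\subset N$. Then $g_n\lambda_C\wedge\lambda_C\ne0$, so Lemma \ref{l.range} yields $c_n\in C$ with $g_nc_n\in C$. Passing to a subsequence, we may assume that $c_n\to c\in C$ and that $g_nc_n$ converges. Then $g_nc$ converges. Hence $c$ belongs to
\[ Z=\{\mu\in L:\{g_n\mu:n\in\CN\}\mbox{ is relatively compact}\}\,, \]
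which is a closed, $\T'$-invariant subspace. It suffices to prove $Z=L$, for then a diagonal argument produces a convergent subsequence of $(g_n)$.

Let $(\zeta_j)$ be a dense sequence in $\{T(s)'c:s>0\}$ and put $\zeta=\sum2^{-j}\zeta_j\in Z$. We claim that $\mu\ll\zeta$ for all $\mu\in L$. Suppose that $\zeta(A)=0$. Then $(T(s)'c)(A)=0$ for all $s>0$. Put
\[ M=\{\mu\in L:(T(s)'\mu)(A)=0\mbox{ for all }s>0\}\,. \]
By the Lindel\"of property of $L\setminus M$, the set $M$ is already defined by the conditions for $s$ in some countable set $Q$. For rational $r>0$ and $s\in Q$ we have $p_{r+s}(x,A)=0$ for $c$-almost all $x$. As $c\neq0$, there is a point $x$ with $p_r(x)\in M$ for all rational $r>0$. Thus $p_s(x,A)=0$ for all $s>0$. By irreducibility this holds for every $x$, and the claim follows.

Now let $\mu\in L^+$, $k\in\CN$ and $\nu=\mu\wedge k\zeta$. Since $0\le g_n\nu\le kg_n\zeta$, the sequence $(g_n\nu)$ is bounded and uniformly integrable. Hence, for $s>0$, the sequence $g_nT(s)'\nu=T(s)'g_n\nu$ is relatively compact, i.e. $T(s)'\nu\in Z$. By Lemma \ref{l.baire}, $\nu\in Z$. Letting $k\to\infty$ and using the claim, we obtain $\mu\in Z$.
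\end{proof}

We can now prove our main theorem.

\begin{thm}\label{t.main}
Let $p$ be a transition function with densities.
\begin{enumerate}
\item There are commuting symmetries $U(t)$ such that $t\mapsto U(t)^{-1}p_t(x)$ is c\`adl\`ag on $(0,\infty)$ in total variation, for every $x\in E$. If $p$ has no symmetry other than $I$, then $t\mapsto p_t(x)$ is continuous on $(0,\infty)$.
\item Assume that $p$ is irreducible or that $E$ is countable. Then there are a group of symmetries $(U(t))_{t\in\CR}$ and a transition function $q$, with semigroup $\mathbf S$, such that $q_t(x)\in L$ and
\[ p_t(x)=U(t)\,q_t(x)\qquad\forall\,t>0,\ x\in E\,. \]
On $L$, the semigroup $\mathbf S'$ is strongly continuous and commutes with $U$. For every $x\in E$, the map $t\mapsto q_t(x)$ is continuous on $(0,\infty)$ in total variation.
\item If, in addition to the assumptions of {\rm (2)}, $E$ is Polish and $p$ is strong Feller, then $(t,x)\mapsto q_t(x)$ is continuous on $(0,\infty)\times E$ in total variation. In particular, $\mathbf S$ is strong Feller, $\beta_0$-continuous on $(0,\infty)$ and $\beta_0$-equicontinuous on compact subsets of $(0,\infty)$.
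\end{enumerate}
\end{thm}

\begin{proof}
(1) For $t\ge a>0$ we have $U(t)^{-1}p_t(x)=V(a,t)U(a)^{-1}p_a(x)$ and $p_t(x)=T(t-a)'p_a(x)$, where $p_a(x)\in L$. So both assertions follow from Theorem \ref{t.center}.

(2) If $p$ is irreducible, then $G$ is locally compact by Proposition \ref{p.lc}. If $E$ is countable, then $\Sigma_0$ is atomic. In this case $L$ is the closed span of disjoint probability measures, its normalized atoms, and these are permuted by $G$. The subgroups which fix finitely many given atoms are open and form a neighborhood base. In both cases, Theorem \ref{t.split} yields a homomorphism $U:\CR\to G$ such that $U(t)^{-1}T(t)'$ is strongly continuous on $L$.

Put $q_t(x)=U(t)^{-1}p_t(x)$. This is a sub-Markovian kernel, since $x\mapsto p_t(x)$ is strongly measurable. Bounded operators commute with Bochner integrals, so $S(t)'\mu=U(t)^{-1}T(t)'\mu$ for all $\mu\in\mathcal M(E)$ and $t>0$. As $U$ is a group which commutes with $\T'$, it follows that $q$ is a transition function. Finally,
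\begin{equation}\label{eq.q}
 q_t(x)=S(t-a)'\,U(a)^{-1}p_a(x)\qquad(t\ge a>0)
\end{equation}
is continuous in $t$.

(3) Now $x\mapsto p_a(x)$ is norm continuous, so \eqref{eq.q} is jointly continuous. For compact $K\subset E$ and $0<a<b$, the set $\{q_t(x):x\in K,\ a\le t\le b\}$ is norm compact and hence tight. Equicontinuity follows from \cite[Proposition 4.2]{kunze}.
\end{proof}

\subsection{Equicontinuous semigroups on $C_b(E)$}
We now drop the densities. Let $E$ be a Hausdorff space which is the union of an increasing sequence of compact metrizable sets $K_n$ and carries the inductive limit topology. Such a space is normal, and each of its compact subsets lies in some $K_n$. Examples are locally compact Polish spaces and separable Hilbert spaces with the bounded weak topology. General metric spaces are discussed in Remark \ref{r.metric}.

We call $\T$ {\it non-degenerate} if $T(t)'\mu=0$ for all $t>0$ implies $\mu=0$. This condition is necessary even for pointwise continuity of $\T$ on $C_b(E)$ at $t=0$. By $\mathrm{Aut}(p)$ we denote the group of homeomorphisms $\theta$ of $E$ with $p_t(\theta x,\theta A)=p_t(x,A)$ for all $t$, $x$ and $A$.

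\begin{thm}\label{t.feller}
Let $p$ be a Markovian transition function on $E$ whose semigroup $\T$ leaves $C_b(E)$ invariant. Assume that $\T$ is non-degenerate and locally $\beta_0$-equicontinuous. Then there are commuting maps $\theta_t\in\mathrm{Aut}(p)$, with $\theta_0=\mathrm{id}$, such that the following hold.
\begin{enumerate}
\item For every $f\in C_b(E)$, the map $t\mapsto T(t)(f\circ\theta_t^{-1})$ is $\beta_0$-c\`adl\`ag on $[0,\infty)$. If $\mathrm{Aut}(p)$ is trivial, then $\T$ is $\beta_0$-continuous.
\item If $E$ is compact and $(X_t)_{t\ge0}$ is a Markov process with transition function $p$, then $Y_t=\theta_t^{-1}(X_t)$ has a c\`adl\`ag modification.
\item If $E$ is compact and totally disconnected, then one can choose $\theta_{t+s}=\theta_t\theta_s$ in such a way that $S(t)f=T(t)(f\circ\theta_t^{-1})$ is a strongly continuous semigroup on $C(E)$.
\end{enumerate}
\end{thm}

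\begin{proof}
On $C_b(E)$ consider the translation invariant metrics
\[ \varrho_0(f,h)=\sum_{n\geq 1}2^{-n}\big(1\wedge\sup_{K_n}|f-h|\big)\,,\quad
 \varrho(f,h)=\sup_{t\ge0}e^{-t}\varrho_0(T(t)f,T(t)h)\,. \]
Then $T(t)$ has Lipschitz constant at most $e^t$ for $\varrho$. We have $\varrho_0\le\varrho$, and $\varrho$ is $\beta_0$-continuous by local equicontinuity. Hence the two metrics are uniformly equivalent on bounded sets. It follows that $(C_b(E),\varrho)$ is separable and that the unit ball $B$ is $\varrho$-complete.

By non-degeneracy and the Hahn--Banach theorem, $\bigcup_{t>0}T(t)C_b(E)$ is $\beta_0$-dense and hence $\varrho$-dense. So $\T$ is admissible on $C_b(E)$. By Lemma \ref{l.baire}, every $f\in B$ is the limit of a sequence $T(t_n)f$ with $t_n>0$. Thus $\T$ is admissible on $B$, and Theorem \ref{t.center} applies.

Let $g\in G$. Being limits of Markov operators, $g$ and $g^{-1}$ extend to positive linear maps on $C_b(E)$ which fix $\one$. So $g$ is a lattice isomorphism. Given $n$, continuity of $g$ at $0$ provides an index $j$ such that $|gf|\le1/2$ on $K_n$ whenever $f\in B$ vanishes on $K_j$. Applying this to $\one\wedge k|f|$ and letting $k\to\infty$, we see that $gf=0$ on $K_n$ whenever $f=0$ on $K_j$. For $x\in K_n$, the functional $f\mapsto gf(x)$ therefore induces a lattice homomorphism on $C(K_j)$ which maps $\one$ to $1$. This is the evaluation at a point $\theta(x)$. Thus $gf=f\circ\theta$, and $\theta$ is continuous by complete regularity. The same applies to $g^{-1}$. As $g$ commutes with $\T$, we obtain $\theta\in\mathrm{Aut}(p)$. Define $\theta_t$ by $U(t)f=f\circ\theta_t$. Then (1) follows from Theorem \ref{t.center}.

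(2) Let $(\mathcal F_t)$ be the filtration of the process. For $f\in C(E)$ and $s\le t$ we have
\[ \mathbb E[f(Y_t)\,|\,\mathcal F_s]=\big(T(t-s)U(t)^{-1}f\big)(\theta_sY_s)=(V(s,t)f)(Y_s)\,. \]
Given $\eps>0$, choose a partition as in Theorem \ref{t.center} such that $\|V(s,t)f-f\|_\infty\le\eps$ within each of its intervals $[a,b)$. Let $\xi$ be a weak cluster point in $L^2$ of $f(Y_t)$ as $t\uparrow b$. Then
\[ |f(Y_s)-\mathbb E[\xi\,|\,\mathcal F_s]|\le\eps\quad\mbox{almost surely, for }s\in[a,b)\,. \]
A bounded martingale almost surely has one-sided limits along the rationals at all times. Letting $\eps\to0$ and letting $f$ run through a countable dense set, we see that the same is true for $Y$. The process of right limits is c\`adl\`ag. It is a modification of $Y$, because
\[ \mathbb E\big(f(Y_t)-f(Y_s)\big)^2=\mathbb E\big[\big(V(s,t)f^2-2fV(s,t)f+f^2\big)(Y_s)\big]\to0 \]
as $t\downarrow s$.

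(3) The elements of $G$ which fix the indicators of finitely many given clopen sets form an open subgroup. These subgroups are a neighborhood base, since such indicators span a dense subspace of $C(E)$. Now apply Theorem \ref{t.split}.
\end{proof}

\begin{rem}\label{r.metric}
\begin{enumerate}
\item By one-point compactification, Theorem \ref{t.feller} covers every positive contraction semigroup on $C_0(E)$, $E$ locally compact and Polish, for which $\bigcup_{t>0}T(t)C_0(E)$ is dense. No equicontinuity has to be assumed here.
\item Let $E$ be any metric space, let $p$ consist of Radon probability measures and let $\T$ be non-degenerate and locally $\beta_0$-equicontinuous on $C_b(E)$. Given a Radon initial law $\mu$, choose increasing compact sets $K_n$ with $\mu(E\setminus K_n)\le2^{-n}$ and $p_t(x,E\setminus K_{n+1})\le2^{-n}$ for $x\in K_n$ and $t\le n$. Then $E_0=\bigcup K_n$ is absorbing and carries $\mu$. Give $E_0$ the inductive limit topology. If $f\in C_b(E_0)$ and $f_n\in C_b(E)$ extends $f|_{K_n}$ with the same bound, then $T(t)f_n\to T(t)f$ uniformly on each $K_j$. Hence $\T$ leaves $C_b(E_0)$ invariant, and the theorem applies on $E_0$.
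\item We make no claim about semigroups on $C_b(E)$ which neither have densities nor are locally equicontinuous.
\end{enumerate}
\end{rem}

\section{Examples}

\subsection{Finite and countable state spaces}
If $E$ is finite, then $G$ is a finite permutation group. Since $\CR$ is divisible, the group $U$ in Theorem \ref{t.main} is trivial, and we recover Doeblin's theorem. If $E$ is countable and $L=\ell^1(E)$, we obtain a unique group of permutations $\pi_t$ such that $q_t(i,j)=p_t(i,\pi_tj)$ is a standard transition matrix and the induced operators lie in $G$, see Remark \ref{r.unique}.

\subsection{Brownian motion with a discontinuous drift}
Let $p_t(x)$ be the normal distribution with mean $x+\chi(t)$ and variance $t$, where $\chi$ is additive and discontinuous. Then $L=L^1(\CR)$. Since the graph of $\chi$ is dense, $G$ is the group of all translations. The same kernels define an irreducible strong Feller semigroup on $E=\CR\setminus\{0\}$. So the symmetries in Theorem \ref{t.main} need not come from homeomorphisms of $E$.

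\subsection{A reducible semigroup without factorization}

\begin{thm}\label{t.counter}
There is a strong Feller transition function on a Polish space for which no group of symmetries $(U(t))_{t\in\CR}$ makes $U(t)^{-1}T(t)'$ strongly continuous on $L$.
\end{thm}

In particular, the hypotheses in Theorem \ref{t.split} and in Theorem \ref{t.main}(2) cannot be omitted. The idea is to store a clock in a sequence of discrete digits, so that it cannot advance continuously, and to kill the process when the clock reaches $0$, so that advancing the clock is not a symmetry.

\begin{proof}
{\it Step 1: The clock.} For $u\in\CQ^{\CN}$ of at most exponential growth put $\tau(u)=\sum_{n\ge1}u_n/n!$. Let $\Lambda$ consist of those $a\in\CQ^\CN$ with $a_n=O(n^2)$ such that, for every $k\in\CN$, we have $a_n\in k\CZ$ for almost all $n$. This is a vector space over $\CQ$.

We have $\tau(\Lambda)=\CR$. Indeed, let $l_n$ be the largest factorial not exceeding $n$. Given $t$, choose $a_n\in l_n\CZ$ successively as large as possible subject to $\sum_{j\le n}a_j/j!\le t$. Then $0\le a_n\le nl_{n-1}\leq n^2$ for $n\ge2$, so $a\in\Lambda$ and $\tau(a)=t$. Using a Hamel basis, we fix a $\CQ$-linear map $\chi:\CR\to\Lambda$ with $\tau(\chi(t))=t$.

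{\it Step 2: The transition function.} Let $\tilde E$ be the Borel set of all $(b,u)\in(0,\infty)\times\CQ^\CN$ such that $u_n\in\CZ$ for almost all $n$ and
\[ u_n-e^{bn}=O(n^2e^{bn/2})\,. \]
In time $t$ we move from $(b,u)$ to
\[ b'=b+\gamma_t\,,\qquad u'=u+\chi(t)+\xi\,. \]
Here $\gamma_t$ has the gamma distribution with shape $t$ and scale $1$. Given $b'$, the $\xi_n$ are independent and Poisson distributed with mean $e^{b'n}-e^{bn}$. By Chebyshev's inequality and the Borel--Cantelli lemma, $(b',u')\in\tilde E$ almost surely. The convolution properties of these distributions and the additivity of $\chi$ give the Chapman--Kolmogorov equation.

Since $b'\ge b$ and $\tau(u')\ge\tau(u)$, the complement of the nonempty set
\[ E=\{(b,u)\in\tilde E:b<1,\ \tau(u)<0\} \]
is absorbing. Hence the restriction $p$ of our kernels to $E$ is a transition function. On the event $b'<1$, the conditional mean of $\xi_j$ is at most $je^j\gamma_t$. Therefore $\mathbb E[\tau(\xi);b'<1]=O(t)$. It follows that $p_t(x,E)\to1$ as $t\downarrow0$, so $L\ne\{0\}$.

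{\it Step 3: Densities.} Let $P_\alpha$ denote the Poisson distribution with mean $\alpha$. Then $\|\delta_1*P_\alpha-P_\alpha\|=\int|k/\alpha-1|\,dP_\alpha(k)\le\alpha^{-1/2}$. As $P_{\alpha+\kappa}=P_\kappa*P_\alpha$, we obtain
\[ \|\delta_j*P_\alpha-P_{\alpha+\kappa}\|\le\big(|j-\kappa|+\sqrt\kappa\big)\alpha^{-1/2}\qquad(j\in\CZ)\,. \]
For large $n$ we take $j=u_n+\chi(t)_n$, $\kappa=e^{bn}$ and $\alpha=e^{b'n}-e^{bn}$. The bound is $O(n^2e^{-(b'-b)n/2})$, which is summable. Now couple the coordinates maximally and use the Borel--Cantelli lemma. We see that, given $b'$, the sequence $u'$ differs in only finitely many places from one with distribution $\pi_{b'}=\bigotimes_nP_{e^{b'n}}$. Thus $p$ has densities with respect to the restriction to $E$ of
\[ m=\sum_{i}2^{-i}\int_0^1\delta_{b'}\otimes(\delta_{w_i}*\pi_{b'})\,db'\,, \]
where $(w_i)$ enumerates the finitely supported rational sequences. By \cite[Section 13]{kechris}, $E$ carries a Polish topology with the same Borel sets for which the countably many Borel maps $x\mapsto p_{1/k}(x)\in L^1(m)$ are continuous. For this topology, $p$ is strong Feller.

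{\it Step 4: The first digits.} We use the notation of Section \ref{s.dens}. Fix $n$, write $v(b,u)=(u_1,\dots,u_n)$ and let $z(t)$ denote the first $n$ coordinates of $\chi(t)$. With $C=\sum_{j\le n}je^j$, Step 2 gives
\begin{equation}\label{eq.digits}
 p_t\big(x,\{v\ne v(x)+z(t)\}\big)\le Ct\qquad\forall\,x\in E,\ t>0\,.
\end{equation}
For $y\in\CQ^n$, it follows that
\[ \big\|\one_{\{v=y\}}T(h)'\lambda-T(h)'\big(\one_{\{v=y-z(h)\}}\lambda\big)\big\|\le Ch\,. \]
Letting $h\downarrow0$ along a sequence with $T(h)'\lambda\to\lambda$, we find $\{v=y\}\in\Sigma_0$. So \eqref{eq.digits} holds $\lambda$-almost everywhere with $k_t(x)$ in place of $p_t(x)$. The condition $\|c\|-\max_yc(v=y)\le Ch$ is closed in $L^+$. Hence for every $c\in R_h$ there is a point $y(c)\in\CQ^n$ with
\begin{equation}\label{eq.mode}
 c\big(v\ne y(c)\big)\le Ch\,.
\end{equation}

{\it Step 5: The contradiction.} Suppose that a group $U$ as in the statement exists. Let $Ch\le1/20$ and let $c\in R_h$ with $\|c\|\ge1/2$. By Lemma \ref{l.range}, $c_r:=U(r)c\in R_h$ for all $r$. For sufficiently small $t\in(0,h)$ we have, simultaneously for all $r$,
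\[ \|c_{r+t}-T(t)'c_r\|=\|c-U(t)^{-1}T(t)'c\|\le1/10\,. \]
By \eqref{eq.digits} and \eqref{eq.mode}, the measure $c_{r+t}$ thus has mass at most $1/5$ outside $\{v=y(c_r)+z(t)\}$. It has mass at most $1/20$ outside $\{v=y(c_{r+t})\}$ and total mass at least $1/2$. Hence $y(c_{r+t})=y(c_r)+z(t)$. Since $z$ is additive, iteration gives
\[ y(U(r)c)=y(c)+z(r)\qquad\forall\,r>0\,. \]

Fix $r>0$. For $\mu\in L$, let $\Delta(\mu)$ be the norm distance between the image of $U(r)\mu$ under $v$ and the image of $\mu$ under $v+z(r)$. This is a continuous seminorm. We have just seen that $\Delta(c)\le4Ch$ if $c\in R_h$ and $\|c\|\ge1/2$. If $\|c\|<1/2$, then $\Delta(c)\le2\|c\|\le2(1-\|c\|)$. So \eqref{eq.rep} yields
\[ \Delta(T(h)'\lambda)\le\int_E\Delta(k_h)\,d\lambda\le4Ch+2\big(1-\|T(h)'\lambda\|\big)\,. \]
Letting $h\downarrow0$ as in Step 4, we obtain $\Delta(\lambda)=0$. As $n$ was arbitrary, the distribution of $u$ under $U(r)\lambda$ is that of $u+\chi(r)$ under $\lambda$. But $U(r)\lambda$ is a measure on $E$, where $\tau<0$. Thus $\tau(u)+r<0$ holds $\lambda$-almost everywhere for every $r\in\CN$, which is impossible.
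\end{proof}

\end{document}
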